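\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\iw}{\mathfrak{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{PBW Degrees and the Quantum Bruhat Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an irreducible representation of a complex simple Lie algebra
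with its PBW filtration. Cherednik and Feigin conjectured that the
degrees of its extremal vectors are exponents of a nonsymmetric
Macdonald polynomial specialized at infinity, and verified this in the
classical types and in $G_2$. We prove the conjecture in all types,
establish a twisted analogue, and extend it from the extremal weights
to all weights. We also show that the multiplicity of an extremal
Pl\"ucker coordinate along a Schubert variety is given by a minimal
quantum degree. The proofs follow a level zero Demazure module along a
gallery of alcoves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\n^-\oplus\h\oplus\n$ be a complex simple Lie algebra with Weyl
group $W$, and let $V(\lambda)$ be the finite-dimensional irreducible
module with highest weight vector $v_\lambda$. Write $U_k(\n^-)$ for
the span of the products of at most $k$ elements of $\n^-$. The
subspaces $F_k=U_k(\n^-)v_\lambda$ form the {\it PBW filtration} of
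$V(\lambda)$ (see \cite{FFL}). For a weight $\mu$ of $V(\lambda)$, set
$$d_\lambda(\mu)=\min\{k \mid F_k\cap V(\lambda)_\mu\neq 0\}.$$
This is the number of root vectors needed to pass from $v_\lambda$ to a
nonzero vector of weight $\mu$. In general it exceeds the number of
roots needed to express $\lambda-\mu$.

A conjecture of Cherednik and Orr relates the PBW filtration of a level
one affine Demazure module to the specialized nonsymmetric Macdonald
polynomial
$$E^\dagger_\lambda=E_{-\lambda}(X^{-1};q^{-1},\infty)$$
\cite{CO}. For $w\in W$, the coefficient of $X^{w\lambda}$ in
$E^\dagger_\lambda$ is a single power $q^{e(\lambda,w)}$, and the
exponents $e(\lambda,w)$ are known as the {\it extremal dag-degrees}.
Cherednik and Feigin conjectured that they are the PBW degrees of the
extremal vectors of $V(\lambda)$ for every $\g$, and proved the
following.

\begin{theorem*}[\cite{CF}]
Suppose that $\g$ is of classical type or of type $G_2$. Then
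$d_\lambda(w\lambda)=e(\lambda,w)$ for all dominant $\lambda$ and all
$w\in W$.
\end{theorem*}

Their proof reduces to fundamental weights and then computes both sides
type by type. It leaves open the types $F_4$, $E_6$, $E_7$, and $E_8$.
They also define dag-degrees for twisted affine root systems, and point
out that no PBW theory is known to match them. Our first result settles
both questions with one argument. In the twisted case, the filtration
lives on a module for the simply laced algebra of which $\g$ is a
folding; see Definition \ref{def:pbw}.

\begin{theorem}\label{thm:extremal}
Suppose that $\g$ is any complex simple Lie algebra. In both the
untwisted and the twisted setting,
$$d_\lambda(w\lambda)=e(\lambda,w)$$
for all dominant $\lambda$ and all $w\in W$.
\end{theorem}

The untwisted degrees have a geometric meaning. Let $G$ be the simply
connected group with Lie algebra $\g$ and $B$ the Borel subgroup with
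Lie algebra $\bo=\h\oplus\n$. The coefficient of the extremal vector
$v_{w\lambda}$ in $gv_\lambda$ defines a section $p_{w\lambda}$ of a
line bundle on $G/B$, and $d_\lambda(w\lambda)$ is its order of
vanishing at the base point. The base point can be replaced by any
Schubert variety $X_u=\overline{BuB/B}$. The answer involves the weight
$\wt(w\Rightarrow u)$ of a shortest path from $w$ to $u$ in the quantum
Bruhat graph, which is also the smallest degree in a quantum product of
two Schubert classes.

\begin{theorem}\label{thm:qbg}
Suppose that $\lambda$ is dominant and $u,w\in W$. Then
$$v_{w\lambda}\in U_k(\n^-)U(\bo)v_{u\lambda}
\quad\text{if and only if}\quad
k\geq\pair{\lambda}{\wt(w\Rightarrow u)}.$$
Consequently, $p_{w\lambda}$ has multiplicity
$\pair{\lambda}{\wt(w\Rightarrow u)}$ at a general point of $X_u$.
\end{theorem}

For $k=0$, this is the description of the Bruhat order by Demazure
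modules \cite{BGG}. Taking $w$ to be the longest element $w_0$ gives
the multiplicity of every Schubert divisor at every point. Finally, the
relation with Macdonald polynomials is not confined to extremal
weights.

\begin{theorem}\label{thm:all}
Suppose that $\mu$ is any weight of $V(\lambda)$. Then $d_\lambda(\mu)$
is the smallest exponent of $q$ in the coefficient of $X^\mu$ in
$E^\dagger_\lambda$.
\end{theorem}

It follows that, in every type and at every weight, the two sides of
the Cherednik--Orr identity begin with the same power of $q$. We make
no claim about their remaining terms.

The degree $d_\lambda(w_0\lambda)$ of the lowest weight vector was
computed case by case in \cite{BBDF}. The Cherednik--Orr conjecture was
proved for certain weights of type $A$ in \cite{FM1}, and for multiples
of cominuscule weights in \cite{FM2}. Formulas for $E^\dagger_\lambda$
in terms of the quantum Bruhat graph appear in \cite{OS} and
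\cite{NNS}. Our wall-crossing step is the usual $\mathfrak{sl}_2$
argument for Demazure modules \cite{BGG}, which was used at level zero
in \cite{Kashiwara}. Theorem \ref{thm:all} relies in addition on the
generalized Weyl modules of \cite{FM2}.

\section{Preliminaries}

This section fixes notation for loop algebras and alcoves, defines the
twisted PBW filtration, and collects what we need about the quantum
Bruhat graph. We write $\Delta\supset\Delta^+$ for the roots and
positive roots of $\g$, $\alpha_i$ for the simple roots, $P$ for the
weight lattice, and $\Omega(\lambda)$ for the set of weights of
$V(\lambda)$. The set $\N$ contains $0$.

\subsection{Loop Algebras and Alcoves}

In the {\it untwisted setting}, let $\tilde\g=\g$ and let $\sigma$ be
its identity map. In the {\it twisted setting}, $\g$ has type $B_n$,
$C_n$, $F_4$, or $G_2$, and is the fixed algebra of a diagram
automorphism $\sigma$ of an algebra $\tilde\g$ of type $D_{n+1}$,
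$A_{2n-1}$, $E_6$, or $D_4$, respectively. In either setting, let $\nu$
be the order of $\sigma$, and let
$\tilde\g=\tilde\n^-\oplus\tilde\h\oplus\tilde\n$ be the
$\sigma$-stable triangular decomposition extending that of $\g$. A
subscript $j$ denotes the eigenspace of $\sigma$ with eigenvalue
$\exp(2\pi\sqrt{-1}\,j/\nu)$. Put $\nu_\alpha=\nu$ for long roots and
$\nu_\alpha=1$ for short ones.

The loop algebra
$$L=\bigoplus_{j\in\Z}\tilde\g_j\otimes t^j$$
is graded by $P\oplus\Z\delta$, where $\delta$ records the degree in
$t$. Its {\it affine roots} are the elements $\gamma=\alpha+j\delta$
with $\alpha\in\Delta$ and $j\in\nu_\alpha\Z$. Each has a
one-dimensional root space $\C e_\gamma$, and $L$ is the direct sum of
these spaces and $L\cap\tilde\h[t,t^{-1}]$. The vectors $e_\gamma$ and
$e_{-\gamma}$ generate a copy of $\mathfrak{sl}_2$ with coroot
$\gamma^\vee=\alpha^\vee$ (see \cite{Kac}, Chapters 7 and 8). We call
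$\mu$ the {\it finite part} of $y=\mu+k\delta$ and put
$$\pair{y}{\gamma^\vee}=\pair{\mu}{\alpha^\vee},\qquad
s_\gamma y=y-\pair{y}{\gamma^\vee}\gamma.$$

View $\alpha+j\delta$ as the function $\eta\mapsto\alpha(\eta)+j$ on
$\h_{\mathbb{R}}$. The zero sets of the affine roots cut
$\h_{\mathbb{R}}$ into {\it alcoves}, among them
$$A_0=\{\eta\mid 0<\alpha(\eta)<\nu_\alpha
\text{ for all }\alpha\in\Delta^+\}.$$
Define $\varrho\in\h_{\mathbb{R}}$ by
$\alpha_i(\varrho)=\nu_{\alpha_i}$. Then $\alpha(\varrho)$ is a
positive multiple of $\nu_\alpha$ for every $\alpha\in\Delta^+$. Hence
for $u\in W$, the set
\begin{equation}\label{eq:alcove}
A^u=u(\varrho-A_0)=\{\eta\mid
\alpha(\varrho)-\nu_\alpha<(u\alpha)(\eta)<\alpha(\varrho)
\text{ for all }\alpha\in\Delta^+\}
\end{equation}
is again an alcove.

\begin{definition}
Let $A_0,A_1,\ldots,A_l=A^u$ be a minimal gallery. Let $\gamma_n$ be
the affine root that is positive on $A_{n-1}$ and negative on $A_n$. We
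call $\gamma_1,\ldots,\gamma_l$ a {\it $u$-sequence}.
\end{definition}

\begin{lemma}\label{lem:sign}
The finite part of each term of a $u$-sequence lies in $-u\Delta^+$.
\end{lemma}

\begin{proof}
Write the term as $\beta+j\delta$. A minimal gallery crosses no
hyperplane twice, so this root is positive on $A_0$ and negative on
$A^u$. The first condition gives $j\geq0$, and so $\beta$ is negative
on $A^u$. By \eqref{eq:alcove}, the roots in $u\Delta^+$ are positive
there.
\end{proof}

\subsection{PBW Filtrations}

Fix a dominant weight $\lambda$ of $\g$. Choose a dominant weight of
$\tilde\g$ that restricts to $\lambda$, and let $V$ be the irreducible
$\tilde\g$-module with this highest weight. In the untwisted setting,
$V=V(\lambda)$. Simple roots of $\tilde\g$ restrict to simple roots of
$\g$. Therefore the $\h$-weight space $V_\lambda$ is a line
$\C v_\lambda$, and the set of $\h$-weights of $V$ is $\Omega(\lambda)$.

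\begin{definition}\label{def:pbw}
Let $F_k\subset V$ be the span of the vectors $f_1\cdots f_sv_\lambda$
with
$$f_r\in\tilde\n^-_{j_r},\qquad j_r\geq1,\qquad j_1+\cdots+j_s\leq k.$$
For $\mu\in\Omega(\lambda)$, let $d_\lambda(\mu)$ be the least $k$ for
which $F_k\cap V_\mu\neq0$.
\end{definition}

In the untwisted setting, this is the definition given in the
introduction. When $\nu=2$, it assigns degree one to the lowering
operators negated by $\sigma$ and degree two to those fixed by
$\sigma$. We will see that $d_\lambda(\mu)$ does not depend on the
choice of $V$.

\subsection{The Quantum Bruhat Graph}

Let $\rho$ be half the sum of the positive roots. The {\it quantum
Bruhat graph} \cite{BFP} has vertex set $W$. For $x\in W$ and
$\alpha\in\Delta^+$, it has an edge $x\to xs_\alpha$
\begin{itemize}
\item of weight $0$ if $\ell(xs_\alpha)=\ell(x)+1$, and
\item of weight $\alpha^\vee$ if
$\ell(xs_\alpha)=\ell(x)+1-\pair{2\rho}{\alpha^\vee}$.
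\end{itemize}
The weight of a path is the sum of the weights of its edges. We compare
elements of the coroot lattice by their coefficients in the simple
coroots.

\begin{theorem}[\cite{Postnikov}, \cite{FW}]\label{thm:postnikov}
All shortest paths from $w$ to $u$ have the same weight
$\wt(w\Rightarrow u)$. Furthermore,
\begin{enumerate}
\item every path from $w$ to $u$ has weight at least
$\wt(w\Rightarrow u)$, and
\item $\wt(xs_\alpha\Rightarrow x)\leq\alpha^\vee$ for all $x\in W$ and
$\alpha\in\Delta^+$.
\end{enumerate}
\end{theorem}

The first assertion and (1) are proved in \cite{Postnikov}. That paper
also identifies $\wt(w\Rightarrow u)$ with the smallest degree in the
quantum product of $[X_{w_0w}]$ and $[X_u]$. By \cite{FW}, this degree
is at most the degree of any chain of torus-invariant curves joining
$wB$ and $uB$. Statement (2) is the case of a single curve.

We will use three consequences of (1). First, $\wt$ satisfies the
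triangle inequality. Second, $\wt(w\Rightarrow u)=0$ when $w\leq u$ in
the Bruhat order. Third, $\pair{\lambda}{\wt(w\Rightarrow u)}$ depends
on $w$ only through $w\lambda$. Indeed, the stabilizer of $\lambda$ is
generated by simple reflections, and $x\to xs_i$ is always an edge of
weight $0$ or $\alpha_i^\vee$.

\section{Dag-Degrees}

Cherednik and Feigin compute the numbers $e(\lambda,w)$ by applying
certain operators to the orbit sum of $-\lambda$. We recall their
formula and rewrite it in terms of sets of weights. We then recall the
module whose character is the whole polynomial $E^\dagger_\lambda$.

For an affine root $\gamma=\alpha+j\delta$ and $c\in P$, define
$\Z[q,q^{-1}]$-linear operators by
$$
G_\gamma(X^c)=
\begin{cases}
X^c+q^{j\pair{c}{\alpha^\vee}}X^{s_\alpha c}
 &\text{if }\pair{c}{\alpha^\vee}>0,\\
X^c&\text{if }\pair{c}{\alpha^\vee}=0,\\
0&\text{if }\pair{c}{\alpha^\vee}<0,
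\end{cases}
\qquad\quad
\tau(X^c)=q^{-c(\varrho)}X^c,
$$
allowing fractional powers of $q$ in the second formula.

\begin{theorem}[\cite{CF}, Theorem 3.1 and Section 3.2]\label{thm:cf}
Let $\beta_1,\ldots,\beta_l$ be a $1$-sequence. In both settings, the
extremal dag-degrees are given by
$$\sum_{w\lambda\in W\lambda}q^{-e(\lambda,w)}X^{-w\lambda}
=q^{-\lambda(\varrho)}\,\tau\,G_{\beta_l}\cdots G_{\beta_1}
\Big(\sum_{\mu\in W\lambda}X^{-\mu}\Big).$$
\end{theorem}

In \cite{CF}, the element $\varrho$ is written $\check\rho$ in the
untwisted setting and $\rho$ in the twisted one. The roots $\beta_n$
appear there as the inversions of an element $\pi_\rho$, listed along a
reduced word. They are the affine roots $-\alpha+j\delta$ with
$\alpha\in\Delta^+$ and $0<j<\alpha(\varrho)$.

\begin{definition}
For an affine root $\gamma$ and a subset $Y$ of $P\oplus\Z\delta$, let
\begin{align*}
S_\gamma(Y)&=\{y+m\gamma\mid y\in Y,\ m\in\Z,\
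0\leq m\leq-\pair{y}{\gamma^\vee}\},\\
R_\gamma(Y)&=\{y,\ s_\gamma y\mid y\in Y,\ \pair{y}{\gamma^\vee}\leq0\}.
\end{align*}
Write $Y^{ex}$ for the set of elements of $Y$ whose finite part lies in
$W\lambda$. For $u\in W$, let
$$Y_u=\{\mu+(u\lambda-\mu)(u\varrho)\,\delta\mid\mu\in\Omega(\lambda)\}.$$
\end{definition}

Thus $S_\gamma$ fills in root strings, while $R_\gamma$ keeps only
their ends. Call $Y$ a {\it lift} if taking finite parts is a bijection
from $Y$ to $W\lambda$. The set $Y_u^{ex}$ is a lift, and $R_\gamma$
sends lifts to lifts.

\begin{corollary}\label{cor:cf}
There is a $1$-sequence $\gamma_1,\ldots,\gamma_l$ for which
$$\{w\lambda+e(\lambda,w)\delta\mid w\in W\}
=R_{\gamma_1}\cdots R_{\gamma_l}(Y_1^{ex}).$$
\end{corollary}

\begin{proof}
Identify the monomial $q^{-k}X^{-\mu}$ with $\mu+k\delta$, and a lift
with the sum of its monomials. For $\beta=-\alpha+j\delta$, the
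operator $G_\beta$ then acts on lifts as $R_{-\alpha-j\delta}$. The
operator $\tau$ becomes the linear map
$\mu+k\delta\mapsto\mu+(k-\mu(\varrho))\delta$. It satisfies
$\tau R_\gamma=R_{\tau\gamma}\tau$ and sends $-\alpha-j\delta$ to
$$\beta^*=-\alpha+(\alpha(\varrho)-j)\delta.$$
Moreover, $q^{-\lambda(\varrho)}\tau$ sends $W\lambda$ to $Y_1^{ex}$.
The right side of the formula in Theorem \ref{thm:cf} is therefore
$R_{\beta_l^*}\cdots R_{\beta_1^*}(Y_1^{ex})$.

As functions, $\beta^*(\eta)=-\beta(\varrho-\eta)$. The map
$\eta\mapsto\varrho-\eta$ permutes the alcoves and exchanges $A_0$ with
$A^1$. Applying it to the gallery of the $\beta_n$ and reversing the
order shows that $\beta_l^*,\ldots,\beta_1^*$ is a $1$-sequence.
\end{proof}

Now take the untwisted setting. The local Weyl module $W(\lambda)$ of
\cite{CP} is a finite-dimensional graded $\g[t]$-module. It is
generated over $\n^-[t]$ by a vector of weight $\lambda$, its degree
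zero part is $V(\lambda)$, and its set of weights is $\Omega(\lambda)$.
Let $W^\dagger(\lambda)$ be the graded module for $\n\oplus t\g[t]$
generated by a vector $v$ of weight $\lambda$ and degree zero, subject
to
\begin{equation}\label{eq:relations}
\n v=0,\qquad (t\h[t])v=0,\qquad
(e_{-\alpha}\otimes t)^{\pair{\lambda}{\alpha^\vee}+1}v=0
\quad(\alpha\in\Delta^+).
\end{equation}

\begin{theorem}[\cite{FM2}, Theorem A]\label{thm:fm}
The module $W^\dagger(\lambda)$ has the same dimension as $W(\lambda)$,
and its graded character is $E^\dagger_\lambda$.
\end{theorem}

The character is written in \cite{FM2} as
$w_0E_{w_0\lambda}(X;q^{-1},\infty)$. The diagram automorphism $-w_0$
shows that this equals $E^\dagger_\lambda$.

\section{PBW Degrees}

We realize the PBW filtration as a Demazure module for the loop algebra
and determine the weights of this module. The operators $S_\gamma$
describe all of them, and the operators $R_\gamma$ describe the
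extremal ones.

\subsection{Demazure Modules and Their Weights}

By a {\it $\lambda$-module} we mean a finite-dimensional $L$-module $M$
whose set of $\h$-weights is $\Omega(\lambda)$ and for which
$\dim M_\lambda=1$. Since $\g\subset L$, each $M_{u\lambda}$ is also a
line. Let $a\otimes t^j\in L$ act on $M\otimes\C[z,z^{-1}]$ by
$$m\otimes z^k\longmapsto (a\otimes t^j)m\otimes z^{k+j},$$
and give $M_\mu\otimes z^k$ the weight $\mu+k\delta$. For a graded
subspace $D$, write $\supp D$ for its set of weights.

For an alcove $A$, let $\iw_A$ be the subalgebra of $L$ spanned by
$L\cap\tilde\h[t]$ and the vectors $e_\gamma$ with $\gamma$ positive on
$A$. Fix $u\in W$ and define
$$D_A=U(\iw_A)\big(M_{u\lambda}\otimes\C[z]\big).$$
Let $\iw_A^-$ be the subalgebra spanned by those $e_\gamma\in\iw_A$ for
which the finite part of $\gamma$ lies in $-u\Delta^+$. The other root
vectors of $\iw_A$ annihilate $M_{u\lambda}$, because
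$u\lambda+u\alpha$ is not a weight for $\alpha\in\Delta^+$. The algebra
$L\cap\tilde\h[t]$ preserves $M_{u\lambda}\otimes\C[z]$. The
Poincar\'e--Birkhoff--Witt theorem therefore gives
\begin{equation}\label{eq:lowering}
D_A=U(\iw_A^-)\big(M_{u\lambda}\otimes\C[z]\big).
\end{equation}

\begin{proposition}\label{prop:support}
Suppose that $M$ is a $\lambda$-module and $\gamma_1,\ldots,\gamma_l$
is a $u$-sequence. Then
\begin{align*}
\supp D_{A_0}&=S_{\gamma_1}\cdots S_{\gamma_l}(Y_u)+\N\delta,\\
(\supp D_{A_0})^{ex}&=R_{\gamma_1}\cdots R_{\gamma_l}(Y_u^{ex})+\N\delta.
\end{align*}
In particular, $\supp D_{A_0}$ is the same for all $\lambda$-modules.
\end{proposition}

We prove this in Section \ref{sec:walls}. To apply it, take $u=1$ and
let $L$ act on $M=V$ by evaluation at $t=1$. Then
$\iw^-_{A_0}=\bigoplus_{j\geq1}\tilde\n^-_j\otimes t^j$, and
\eqref{eq:lowering} reads
$$D_{A_0}=\bigoplus_{k\geq0}F_k\otimes z^k.$$
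Hence $\mu+k\delta$ lies in $\supp D_{A_0}$ exactly when
$k\geq d_\lambda(\mu)$. This gives a rule for all the degrees.

\begin{corollary}\label{cor:rule}
Let $\gamma_1,\ldots,\gamma_l$ be a $1$-sequence. For
$\mu\in\Omega(\lambda)$, the degree $d_\lambda(\mu)$ is the least $k$
such that $\mu+k\delta\in S_{\gamma_1}\cdots S_{\gamma_l}(Y_1)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Use the $1$-sequence of Corollary \ref{cor:cf} in the second formula of
Proposition \ref{prop:support}. It shows that $w\lambda+k\delta$ lies
in $\supp D_{A_0}$ exactly when $k\geq e(\lambda,w)$.
\end{proof}

\begin{example}
Let $\g$ be of type $C_2$ in the twisted setting, with simple roots
$\varepsilon_1-\varepsilon_2$ and $2\varepsilon_2$. Then
$\varepsilon_1(\varrho)=2$ and $\varepsilon_2(\varrho)=1$, and a
$1$-sequence is
$$\gamma_1=-\varepsilon_1-\varepsilon_2+\delta,\qquad
\gamma_2=-2\varepsilon_1+2\delta,\qquad
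\gamma_3=-\varepsilon_1-\varepsilon_2+2\delta.$$
For $\lambda=\varepsilon_1$, the coefficients of $\delta$ change as
follows.
$$
\begin{array}{l|cccc}
 &\varepsilon_1&\varepsilon_2&-\varepsilon_2&-\varepsilon_1\\ \hline
Y_1&0&1&3&4\\
\text{after }S_{\gamma_3}&0&1&2&3\\
\text{after }S_{\gamma_2}&0&1&2&2\\
\text{after }S_{\gamma_1}&0&1&1&2
\end{array}
$$
The last row can be checked directly in $V=\C^4$. The space
$\tilde\n^-_1$ has weights $-\varepsilon_1\pm\varepsilon_2$, so the
weights $\pm\varepsilon_2$ are reached in degree one and
$-\varepsilon_1$ only in degree two.
\end{example}

\subsection{Crossing Walls}\label{sec:walls}

We prove Proposition \ref{prop:support} in three steps. We find the
weights of $D_A$ for $A=A^u$, describe how they change across a wall,
and then restrict to extremal weights.

\begin{lemma}\label{lem:base}
We have $\supp D_{A^u}=Y_u+\N\delta$.
\end{lemma}

\begin{proof}
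Let $\alpha\in\Delta^+$. By \eqref{eq:alcove}, the affine root
$-u\alpha+j\delta$ is positive on $A^u$ exactly when
$j\geq\alpha(\varrho)=(u\alpha)(u\varrho)$. So by \eqref{eq:lowering},
every weight $\mu+k\delta$ of $D_{A^u}$ satisfies
$k\geq(u\lambda-\mu)(u\varrho)$. This is one inclusion.

For the other, let $\g'$ be the sum of the graded pieces of $L$ whose
weights $\mu+k\delta$ satisfy $k=-\mu(u\varrho)$. It is a subalgebra,
spanned by $\h$ and the vectors $e_{\beta-\beta(u\varrho)\delta}$ for
$\beta\in\Delta$. Those with $\beta\in u\Delta^+$ annihilate
$M_{u\lambda}$, and the rest lie in $\iw^-_{A^u}$. Hence
$$N=U(\g')(M_{u\lambda}\otimes1)$$
is contained in $D_{A^u}$. Its weights lie in $Y_u$, so it is
finite-dimensional. Since $\g'$ contains a copy of $\mathfrak{sl}_2$
for each root of $\g$, the $\h$-weights of $N$ form a saturated set
containing $u\lambda$. Such a set contains $\Omega(\lambda)$. Thus
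$\supp N=Y_u$, and the lemma follows because $D_{A^u}$ is stable under
multiplication by $z$.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $A$ and $A'$ be adjacent alcoves, and let $\gamma$ be the affine
root that is positive on $A$ and negative on $A'$. If the finite part
of $\gamma$ lies in $-u\Delta^+$, then
$$\supp D_A=S_\gamma(\supp D_{A'}).$$
\end{lemma}

\begin{proof}
Only $\gamma$ and $-\gamma$ change sign between the two alcoves, so
$\iw_A^-=\C e_\gamma\oplus\iw^-_{A'}$. By \eqref{eq:lowering},
\begin{equation}\label{eq:step}
D_A=\sum_{m\geq0}e_\gamma^m\,D_{A'}.
\end{equation}
Both $e_{-\gamma}$ and $\gamma^\vee$ lie in $\iw_{A'}$ and hence
preserve $D_{A'}$. It follows from \eqref{eq:step} that $D_A$ is a
module for the copy of $\mathfrak{sl}_2$ generated by $e_{\pm\gamma}$.

Consider a coset of $\Z\gamma$ that meets $\supp D_A$. The
corresponding weight spaces of $D_A$ add up to a finite-dimensional
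$\mathfrak{sl}_2$-module, on which all eigenvalues of $\gamma^\vee$
have the same parity. Their weights therefore form an unbroken string
$$y_0,\ y_0+\gamma,\ \ldots,\ s_\gamma y_0.$$
By \eqref{eq:step}, the first term $y_0$ is a weight of $D_{A'}$. So
the whole string lies in $S_\gamma(\supp D_{A'})$. Conversely, a weight
$y$ of $D_{A'}$ is a weight of $D_A$, and its string contains every
element of $y+\Z\gamma$ between $y$ and $s_\gamma y$.
\end{proof}

\begin{lemma}\label{lem:ends}
If $Y\subset\Omega(\lambda)+\Z\delta$, then
$S_\gamma(Y)^{ex}=R_\gamma(Y^{ex})$.
\end{lemma}

\begin{proof}
Fix a $W$-invariant Euclidean norm. Every element of $\Omega(\lambda)$
has norm at most $|\lambda|$, with equality only on $W\lambda$. For
$y\in Y$, the finite parts of $y$ and $s_\gamma y$ have equal norms,
and any point strictly between them has a smaller norm. So an element
of the string from $y$ to $s_\gamma y$ has finite part in $W\lambda$
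exactly when it is an end of the string and $y\in Y^{ex}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:support}]
Let $A_0,\ldots,A_l=A^u$ be the gallery defining the $u$-sequence.
Lemmas \ref{lem:sign} and \ref{lem:wall} give
$\supp D_{A_{n-1}}=S_{\gamma_n}(\supp D_{A_n})$ for each $n$. The
operators $S_\gamma$ preserve unions and commute with translation by
$\delta$, so the first formula follows from Lemma \ref{lem:base}. The
second follows from the first by Lemma \ref{lem:ends}.
\end{proof}

\subsection{Shortest Paths and Multiplicities}

For the rest of the paper, the setting is untwisted. Fix $u\in W$ and
put
$$F^u_k=U_k(\n^-)U(\bo)v_{u\lambda}=U_k(\g)U(\bo)v_{u\lambda}.$$
These subspaces of $V(\lambda)$ are $\bo$-stable and satisfy
$\g F^u_k\subset F^u_{k+1}$. Take $M=V(\lambda)$, again evaluated at
$t=1$. Since $\iw_{A_0}=t\n^-[t]\oplus\bo[t]$, we have
\begin{equation}\label{eq:rees}
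D_{A_0}=\bigoplus_{k\geq0}F^u_k\otimes z^k.
\end{equation}
For $x\in W$, call the weight $x\lambda+k\delta$ {\it good} if
$k\geq\pair{\lambda}{\wt(x\Rightarrow u)}$. As noted after Theorem
\ref{thm:postnikov}, this depends only on the weight and not on $x$.

\begin{lemma}\label{lem:good}
Suppose that $y$ is good, that the affine root $\gamma$ is positive on
$A_0$, and that $\pair{y}{\gamma^\vee}<0$. Then $s_\gamma y$ is good.
\end{lemma}

\begin{proof}
Write $y=x\lambda+k\delta$ and $\gamma=\beta+j\delta$, and put
$\alpha=-x^{-1}\beta$. Then
$m=\pair{\lambda}{\alpha^\vee}=-\pair{y}{\gamma^\vee}$ is positive, so
$\alpha\in\Delta^+$. We have
$$s_\gamma y=xs_\alpha\lambda+(k+mj)\delta.$$
By the triangle inequality, it is enough to show that
$\pair{\lambda}{\wt(xs_\alpha\Rightarrow x)}\leq mj$. As $\gamma$ is
positive on $A_0$, there are two possibilities.

Case (i). Suppose $j\geq1$. Theorem \ref{thm:postnikov}(2) bounds the
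left side by $m$.

Case (ii). Suppose $j=0$ and $\beta\in\Delta^+$. Then $x\alpha$ is
negative, so $xs_\alpha<x$ and the left side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qbg}]
Consider an edge $x\to xs_\alpha$ of the quantum Bruhat graph. Up to a
nonzero scalar,
$$v_{x\lambda}=e_{x\alpha}^{\pair{\lambda}{\alpha^\vee}}\,
v_{xs_\alpha\lambda}.$$
Suppose that $v_{xs_\alpha\lambda}\in F^u_k$. If the edge has weight
$0$, then $x\alpha$ is positive and $v_{x\lambda}\in F^u_k$. If it has
weight $\alpha^\vee$, then
$v_{x\lambda}\in F^u_{k+\pair{\lambda}{\alpha^\vee}}$. Following a
shortest path from $w$ to $u$ backwards, we find that
$v_{w\lambda}\in F^u_k$ whenever
$k\geq\pair{\lambda}{\wt(w\Rightarrow u)}$.

By \eqref{eq:rees}, the converse says that every element of
$(\supp D_{A_0})^{ex}$ is good. Each weight in $W\lambda$ is reached
from $\lambda$ by simple reflections that lower it at every step.
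Applying $u$, we see that each element of $Y_u^{ex}$ is reached from
$u\lambda$ by steps $y\mapsto s_\gamma y$ with
$\gamma=-u\alpha_i+\delta$ and $\pair{y}{\gamma^\vee}<0$. These roots
are positive on $A_0$ and $u\lambda$ is good, so all of $Y_u^{ex}$ is
good by Lemma \ref{lem:good}. The terms of a $u$-sequence are also
positive on $A_0$. The same lemma now shows that every element of
$R_{\gamma_1}\cdots R_{\gamma_l}(Y_u^{ex})+\N\delta$ is good. By
Proposition \ref{prop:support}, this set is $(\supp D_{A_0})^{ex}$.

It remains to compute the multiplicity. View $p_{w\lambda}$ as a linear
form on $V(\lambda)$. Since $G\to G/B$ is smooth, the multiplicity of
the section at $gB$ is the order of vanishing at the identity of the
function $g'\mapsto p_{w\lambda}(g'gv_\lambda)$. This is the least $k$
for which $p_{w\lambda}$ is nonzero on $U_k(\g)gv_\lambda$. The
multiplicity at a general point of $X_u$ is the minimum of these
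numbers over $g\in BuB$. The corresponding vectors $gv_\lambda$ span
$U(\bo)v_{u\lambda}$, so the minimum is the least $k$ for which
$p_{w\lambda}$ is nonzero on $F^u_k$. As $F^u_k$ is $\h$-stable, this
happens exactly when $v_{w\lambda}\in F^u_k$.
\end{proof}

For a fundamental weight $\omega_i$, the zero scheme of
$p_{w_0\omega_i}$ is the Schubert divisor $X_{w_0s_i}$. Its
multiplicity is constant on $B$-orbits, and we obtain the following.

\begin{corollary}
The multiplicity of $X_{w_0s_i}$ at each point of $BuB/B$ is the
coefficient of $\alpha_i^\vee$ in $\wt(w_0\Rightarrow u)$.
\end{corollary}

\begin{example}
Let $\g$ be of type $D_4$, with central node $2$ and highest root
$\theta$. The path
$$w_0\to w_0s_\theta=s_1s_3s_4\to s_1s_3\to s_1\to1$$
is shortest, since $w_0=-1$ is not a product of fewer than four
reflections. Its weight is
$2(\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee+\alpha_4^\vee)$, so all
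four Schubert divisors have multiplicity two at the base point. For
$\lambda=\omega_1+\omega_3+\omega_4
=2\varepsilon_1+\varepsilon_2+\varepsilon_3$, we get
$d_\lambda(-\lambda)=6$, although $2\lambda$ is a sum of only four
roots.
\end{example}

\section{The Lowest Terms of the Cherednik--Orr Identity}

We now ask how much of the Cherednik--Orr conjecture can be seen by the
same method. Filter the local Weyl module $W(\lambda)$, with cyclic
vector $v$, by the subspaces $U_s(\n^-[t])v$. Write $W(\lambda)^{s,r}$
for the part of the associated graded space that has PBW degree $s$ and
$t$-degree $r$, and set
$$C_\lambda=\sum_{\mu,r,s}\dim W(\lambda)^{s,r}_\mu\;q^{r+s}X^\mu.$$
The identity in question is $C_\lambda=E^\dagger_\lambda$ (see
\cite{CO}, \cite{FM1}). It was proposed for simply laced $\g$, where
$W(\lambda)$ is a level one Demazure module, but both sides make sense
in every type. The next statement contains Theorem \ref{thm:all}.

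\begin{theorem}
Suppose that $\mu\in\Omega(\lambda)$. In each of $E^\dagger_\lambda$
and $C_\lambda$, the smallest exponent of $q$ in the coefficient of
$X^\mu$ is $d_\lambda(\mu)$.
\end{theorem}

\begin{proof}
We shift the Weyl module away from the origin and pass to an associated
graded module, as in the fusion constructions of \cite{FL} and
\cite{FM2}. Let $M$ be the space $W(\lambda)$ on which $a\otimes f(t)$
acts as $a\otimes f(t+1)$. The ideal $t^N\g[t]$ annihilates
$W(\lambda)$ for large $N$, and $t+1$ is invertible modulo $t^N$. So
this makes sense for Laurent polynomials $f$, and $M$ is a
$\lambda$-module.

Take $u=1$ and let $D=D_{A_0}$ be the Demazure module of $M$. By
\eqref{eq:lowering},
$$D=\bigoplus_{k\geq0}M_{\leq k}\otimes z^k,$$
where $M_{\leq k}$ is obtained by applying to $v$ the elements of
$U(t\n^-[t])$ of $t$-degree at most $k$. The algebras $(t+1)\n^-[t]$
and $\n^-[t]$ have the same image in the endomorphisms of $W(\lambda)$.
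Hence the spaces $M_{\leq k}$ exhaust $M$, and
$\dim D/zD=\dim W(\lambda)$.

The quotient $D/zD$ is a graded module for $\n\oplus t\g[t]$, generated
by the image of $v\otimes1$. This vector satisfies
\eqref{eq:relations}. The first and third relations hold because the
weights involved lie outside $\Omega(\lambda)$. The second holds
because $\h\otimes t^j$ sends $v\otimes1$ into $\C v\otimes z^j$, which
lies in $zD$ for $j>0$. So $D/zD$ is a quotient of
$W^\dagger(\lambda)$. By Theorem \ref{thm:fm}, the two modules have the
same dimension, and the character of $D/zD$ is $E^\dagger_\lambda$. The
smallest exponent in the coefficient of $X^\mu$ is thus the least $k$
with $\mu+k\delta\in\supp D$. By Proposition \ref{prop:support},
$\supp D$ is unchanged when $M$ is replaced by $V(\lambda)$. This least
$k$ is therefore $d_\lambda(\mu)$.

Now let $c$ be the smallest exponent in the coefficient of $X^\mu$ in
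$C_\lambda$. It is the minimum of $\sum_i(k_i+1)$ over the nonzero
vectors of weight $\mu$ in $W(\lambda)$ of the form
$$(f_1\otimes t^{k_1})\cdots(f_s\otimes t^{k_s})v,$$
where the $f_i$ are negative root vectors. The vectors with all $k_i=0$
span $V(\lambda)$, so $c\leq d_\lambda(\mu)$. For the reverse
inequality, take a vector attaining the minimum. It is the component of
lowest $t$-degree of
$$\big(f_1\otimes(t+1)t^{k_1}\big)\cdots
\big(f_s\otimes(t+1)t^{k_s}\big)v,$$
which is consequently nonzero. In $M$, the latter vector is obtained by
applying the elements $f_i\otimes t(t-1)^{k_i}$ to $v$, so it lies in
$M_{\leq c}$. Hence $\mu+c\delta\in\supp D$, and
$c\geq d_\lambda(\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDF}
T.~Backhaus, L.~Bossinger, C.~Desczyk, and G.~Fourier,
\emph{The degree of the Hilbert--Poincar\'e polynomial of PBW graded
modules}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 959--963.

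\bibitem{BGG}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand,
\emph{Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem{BFP}
F.~Brenti, S.~Fomin, and A.~Postnikov,
\emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl
groups}, Internat. Math. Res. Notices (1999), no.~8, 419--441.

\bibitem{CP}
V.~Chari and A.~Pressley,
\emph{Weyl modules for classical and quantum affine algebras},
Represent. Theory \textbf{5} (2001), 191--223.

\bibitem{CF}
I.~Cherednik and E.~Feigin,
\emph{Extremal part of the PBW-filtration and nonsymmetric Macdonald
polynomials}, Adv. Math. \textbf{282} (2015), 220--264. Numbering as in
arXiv:1306.3146.

\bibitem{CO}
I.~Cherednik and D.~Orr,
\emph{Nonsymmetric difference Whittaker functions},
Math. Z. \textbf{279} (2015), 879--938.

\bibitem{FL}
B.~Feigin and S.~Loktev,
\emph{On generalized Kostka polynomials and the quantum Verlinde rule},
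Amer. Math. Soc. Transl. Ser. 2, vol. 194, 1999, pp.~61--79.

\bibitem{FFL}
E.~Feigin, G.~Fourier, and P.~Littelmann,
\emph{PBW filtration and bases for irreducible modules in type $A_n$},
Transform. Groups \textbf{16} (2011), 71--89.

\bibitem{FM1}
E.~Feigin and I.~Makedonskyi,
\emph{Nonsymmetric Macdonald polynomials, Demazure modules and PBW
filtration}, arXiv:1407.6316.

\bibitem{FM2}
E.~Feigin and I.~Makedonskyi,
\emph{Generalized Weyl modules, alcove paths and Macdonald
polynomials}, Selecta Math. (N.S.) \textbf{23} (2017), 2863--2897.

\bibitem{FW}
W.~Fulton and C.~Woodward,
\emph{On the quantum product of Schubert classes},
J. Algebraic Geom. \textbf{13} (2004), 641--661.

\bibitem{Kac}
V.~G. Kac,
\emph{Infinite dimensional Lie algebras}, third ed.,
Cambridge University Press, 1990.

\bibitem{Kashiwara}
M.~Kashiwara,
\emph{Level zero fundamental representations over quantized affine
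algebras and Demazure modules},
Publ. Res. Inst. Math. Sci. \textbf{41} (2005), 223--250.

\bibitem{NNS}
S.~Naito, F.~Nomoto, and D.~Sagaki,
\emph{Specialization of nonsymmetric Macdonald polynomials at
$t=\infty$ and Demazure submodules of level-zero extremal weight
modules}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2739--2783.

\bibitem{OS}
D.~Orr and M.~Shimozono,
\emph{Specializations of nonsymmetric Macdonald--Koornwinder
polynomials}, J. Algebraic Combin. \textbf{47} (2018), 91--127.

\bibitem{Postnikov}
A.~Postnikov,
\emph{Quantum Bruhat graph and Schubert polynomials},
Proc. Amer. Math. Soc. \textbf{133} (2005), 699--709.

\end{thebibliography}

\end{document}
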